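\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclarePairedDelimiter{\inner}{\langle}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Anisotropic soap bubbles in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the smooth elliptic surface energies on hyperbolic space that are invariant under the translations and dilations of the upper half-space. For each of them, and in every dimension, we prove that a closed embedded hypersurface of constant anisotropic mean curvature is a Wulff shape. No symmetry of the surface tension is assumed. The proof combines new Minkowski formulae with a sharp Heintze--Karcher type inequality. It also applies to the higher order anisotropic mean curvatures, and to capillary hypersurfaces in wedges and other polyhedral domains.
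\end{abstract}

\maketitle

\section{Introduction}

A soap bubble in equilibrium has constant mean curvature. When the surface tension depends on the direction of the interface, as it does for a crystal, an anisotropic mean curvature takes the place of the mean curvature, and the Wulff shape takes the place of the sphere. In either case one wants to know whether there are any other embedded equilibria.

For the area functional, Alexandrov \cite{Al} showed by reflection that there are none in Euclidean space, in hyperbolic space, or in a hemisphere. Reilly \cite{Re} gave an integral proof. Ros \cite{Ro}, Korevaar \cite{Ko}, and Montiel and Ros \cite{MR} treated the higher order mean curvatures. The proof in \cite{MR} shows that Minkowski's formula forces equality in an inequality going back to Heintze and Karcher \cite{HK}. Brendle \cite{Br} extended this scheme to a large class of Riemannian warped products.

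For anisotropic energies in Euclidean space, the corresponding theorem is due to He, Li, Ma and Ge \cite{HLMG}. De Rosa, Kolasi\'nski and Santilli \cite{DKS} extended it to a class of sets of finite perimeter. Capillary versions were obtained by Jia, Wang, Xia and Zhang \cite{JWXZ2} in a half-space, and by Ma, Ma and Yang \cite{MMY} in a wedge, following the isotropic result of \cite{JWXZ1}.

These two lines of work leave open the problem in which the energy is anisotropic and the ambient space is curved. Anisotropic mean curvature in Riemannian manifolds has been studied by de Lira and Melo \cite{LM}, and Myrikova \cite{My} considered the isoperimetric problem for left-invariant Finsler metrics on the hyperbolic plane. As far as we know, however, no Alexandrov theorem for a general anisotropic energy has been proved in a curved space of dimension at least three. A general integrand admits no reflections. The Euclidean proof uses the homogeneity of energy and volume under dilations, and Brendle's inequality is Riemannian. In this paper we solve the problem for homogeneous energies on hyperbolic space.

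Let $n\geq2$, let $e$ be the last coordinate vector of $\R^{n+1}$, and write $v_y=\inner{v,e}$ for any vector $v$. We use the model
\[
 \Hy^{n+1}=\{x\in\R^{n+1}\mid y:=x_y>0\},\qquad g=y^{-2}|\mathrm{d}x|^2 .
\]
Inner products, unit normals, $\mathrm{d}A$ and $\mathrm{d}x$ are always Euclidean. The horizontal translations and the dilations about the origin generate a group $G$ of isometries that acts simply transitively on $\Hy^{n+1}$. The $G$-invariant parametric surface energies are exactly the functionals
\begin{equation}\label{energy}
 E(\Sigma)=\int_\Sigma F(\nu)\,y^{-n}\dd A ,
\end{equation}
where $\nu$ is the unit normal of $\Sigma$ and $F$ is a function on $S^n$. The choice $F\equiv1$ gives hyperbolic area. The surface areas of left-invariant Finsler metrics on $G$ are also of this form. We assume throughout that $F$ is smooth and \emph{elliptic}:
\begin{equation}\label{elliptic}
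 A_F:=\nabla^2F+F\,\mathrm{Id}>0\quad\text{on }S^n .
\end{equation}
It need not be even, and it need not be positive unless we say so. Then $F$ is the support function of a convex body $K$, whose boundary $\mathcal W$ is parametrized by $\Phi(\xi)=\nabla F(\xi)+F(\xi)\xi$. A \emph{Wulff shape} is a hypersurface $c+\rho\mathcal W$ with $c\in\R^{n+1}$ and $\rho>0$.

Put $\nu^F=\Phi(\nu)$, and let $\kappa_1,\dots,\kappa_n$ be the eigenvalues of $\mathrm{d}\nu^F$. The \emph{anisotropic principal curvatures} of $\Sigma$ in $\Hy^{n+1}$ and its \emph{$r$-th anisotropic mean curvature} are
\begin{equation}\label{lambda}
 \lambda_i=y\kappa_i-\inner{\nu^F,e},\qquad
 H_r^F=\binom nr^{-1}\sigma_r(\lambda_1,\dots,\lambda_n).
\end{equation}
For $F\equiv1$ they are the usual hyperbolic curvatures. The critical points of $E$ at fixed hyperbolic volume are the hypersurfaces on which $H_1^F$ is constant.

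We treat closed hypersurfaces and capillary ones together. Fix a point $q\in\Hy^{n+1}$ and linearly independent unit vectors $n_1,\dots,n_m$, where $0\leq m\leq n+1$. Set
\[
 \W=\{x\in\R^{n+1}\mid\inner{x-q,n_i}<0\ \text{ for }i=1,\dots,m\},\qquad P_i=q+n_i^\perp .
\]
In $\Hy^{n+1}$ each wall $P_i$ is a totally geodesic hyperplane, an equidistant hypersurface or a horosphere. Let $\Sigma\subset\overline{\W}\cap\Hy^{n+1}$ be a compact connected embedded hypersurface that encloses a region $\Omega$ together with the walls. We call $\Sigma$ \emph{admissible}; the precise definition is in Section \ref{sec:adm}. For $m=0$ this means any closed connected embedded hypersurface. Given $\omega=(\omega_1,\dots,\omega_m)\in\R^m$, we say that $\Sigma$ is \emph{$\omega$-capillary} if
\[
 \inner{\nu^F,n_i}=\omega_i\quad\text{on }\Sigma\cap P_i,\qquad i=1,\dots,m .
\]
This is the natural boundary condition for the energy $E(\Sigma)+\sum_i\omega_i\int_{\partial\Omega\cap P_i}y^{-n}\dd A$. If $\omega=0$, we say that $\Sigma$ has \emph{free boundary}. A closed hypersurface satisfies this condition trivially.

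Our first result is a family of Minkowski formulae. They come from an explicit exact differential form.

\begin{theorem}\label{mink}
Let $\Sigma$ be an admissible hypersurface with free boundary. For $r=1,\dots,n$,
\begin{equation}\label{eq:mink}
 \int_\Sigma \frac{H_r^F\inner{x-q,\nu}}{y^{n+1}}\dd A
 =q_y\int_\Sigma \frac{H_{r-1}^F\,F(\nu)}{y^{n+1}}\dd A .
\end{equation}
In particular, if $H_r^F$ is constant, then
\begin{equation}\label{eq:minkconst}
 (n+1)H_r^F\int_\Omega\frac{\mathrm{d}x}{y^{n+2}}
 =\int_\Sigma \frac{H_{r-1}^F\,F(\nu)}{y^{n+1}}\dd A .
\end{equation}
\end{theorem}

The matching inequality is the following. We prove it by following the Euclidean straight lines in the direction $-\nu^F$. A fractional linear change of parameter along each line turns the weighted Jacobian into $\prod_i(1-s\lambda_i)$.

\begin{theorem}\label{hk}
Assume that $F>0$. Let $\Sigma$ be an admissible hypersurface with free boundary and $H_1^F>0$. Then
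\begin{equation}\label{eq:hk}
 \int_\Sigma\frac{F(\nu)}{H_1^F}\,\frac{\mathrm{d}A}{y^{n+1}}
 \geq(n+1)\int_\Omega\frac{\mathrm{d}x}{y^{n+2}} .
\end{equation}
Equality holds if and only if $\Sigma$ is a truncated Wulff shape.
\end{theorem}

\begin{remark}
For $F\equiv1$ and $m=0$, \eqref{eq:hk} is Brendle's inequality \cite{Br} for the static potential $1/y$, and \eqref{eq:mink} is a classical formula; see \cite{MR}. The Euclidean anisotropic analogues for closed hypersurfaces are proved in \cite{HLMG} and \cite{HL}.
\end{remark}

Together these give our main theorem.

\begin{theorem}\label{closed}
Let $F$ be elliptic, and let $\Sigma\subset\Hy^{n+1}$ be a smooth closed connected embedded hypersurface, oriented by its outer normal.

\textup{(i)} If $H_1^F$ is constant, then $\Sigma$ is a Wulff shape.

\textup{(ii)} If $F>0$ and $H_r^F$ is constant for some $r\in\{1,\dots,n\}$, then $\Sigma$ is a Wulff shape.

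Consequently, such a hypersurface with $H_1^F\equiv h$ exists if and only if $h>F(-e)$, and it is unique up to the action of $G$.
\end{theorem}

To reach the capillary case we subtract a linear function from $F$. This reduction to a free boundary problem is taken from Wang and Xia \cite{WX} and from Ma, Ma and Yang \cite{MMY}. In hyperbolic space it also shifts all the principal curvatures by a constant.

\begin{theorem}\label{capillary}
Let $\Sigma$ be an admissible $\omega$-capillary hypersurface. Assume that there is a vector $k$ with
\begin{equation}\label{k}
 k\in\operatorname{int}K,\qquad \inner{k,n_i}=\omega_i\quad\text{for }i=1,\dots,m .
\end{equation}

\textup{(i)} If $H_1^F$ is constant, then $\Sigma$ is a truncated Wulff shape.

\textup{(ii)} If $k_y=0$ and $H_r^F$ is constant for some $r\in\{1,\dots,n\}$, then $\Sigma$ is a truncated Wulff shape.
\end{theorem}

The isotropic case is already of interest. Pyo \cite{Py} studied free boundary hypersurfaces in wedges of space forms, and Hu, Wei, Xia and Zhou \cite{HWXZ} studied capillary hypersurfaces in a hyperbolic half-space. We obtain the hyperbolic counterpart of the wedge theorem in \cite{JWXZ1}.

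\begin{corollary}\label{wedge}
Consider a wedge in $\Hy^{n+1}$ between two totally geodesic hyperplanes, with dihedral angle $\alpha\in(0,\pi)$. Let $\Sigma$ be an admissible hypersurface in it that meets the two walls at constant contact angles $\theta_1,\theta_2$, where
\[
 \cos^2\theta_1+\cos^2\theta_2+2\cos\theta_1\cos\theta_2\cos\alpha<\sin^2\alpha .
\]
If one of the hyperbolic mean curvatures $H_1,\dots,H_n$ of $\Sigma$ is constant, then $\Sigma$ is totally umbilical.
\end{corollary}

\begin{remark}
Embeddedness cannot be dropped, since $\Hy^3$ contains immersed tori of constant mean curvature \cite{UY}. We make no claim about non-smooth integrands, or about wetting parameters for which \eqref{k} has no solution.
\end{remark}

Section \ref{sec:pre} fixes the setting and records how the curvatures change when a linear function is subtracted from $F$. The Minkowski formulae are proved in Section \ref{sec:mink} and the Heintze--Karcher type inequality in Section \ref{sec:hk}. Section \ref{sec:alex} contains the proofs of the rigidity statements.

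\section{Preliminaries}\label{sec:pre}

\subsection{Integrands and Wulff shapes}

We use some standard facts from convex geometry \cite[Sections 1.7 and 2.5]{Sch}. Under \eqref{elliptic}, the map $\Phi\colon S^n\to\mathcal W$ is the inverse of the Gauss map of $\mathcal W$, and $\mathrm{d}\Phi=A_F$. Moreover,
\begin{equation}\label{support}
 \inner{\Phi(\xi),\xi}=F(\xi)\geq\inner{z,\xi}\qquad\text{for all }\xi\in S^n,\ z\in K .
\end{equation}
We have $F>0$ if and only if $0\in\operatorname{int}K$. In that case the function
\[
 \gamma(z)=\inf\{t>0\mid z\in tK\}
\]
is smooth away from the origin. Every $z\neq0$ can be written uniquely as $z=t\Phi(\xi)$ with $t>0$ and $\xi\in S^n$, and then
\begin{equation}\label{gamma}
 \gamma(z)=t,\qquad D\gamma(z)=\frac{\xi}{F(\xi)} .
\end{equation}

\subsection{Hypersurfaces in a polyhedral domain}\label{sec:adm}

For $x\in\overline\W$, let $I(x)=\{i\mid x\in P_i\}$. Let $\Omega\subset\W$ be a nonempty bounded open set with $\overline\Omega\subset\Hy^{n+1}$, and let $\Sigma$ be the closure of $\partial\Omega\cap\W$. We call $\Sigma$ \emph{admissible} if it is connected and if each $x\in\Sigma$ has a neighborhood $U$ with a smooth function $f$ such that $f(x)=0$,
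\[
 \Omega\cap U=\W\cap U\cap\{f<0\},
\]
and the vectors $Df(x)$ and $n_i$, $i\in I(x)$, are linearly independent.

Thus $\Sigma$ is a compact manifold with corners that meets all faces of $\overline{\W}$ transversally. Its interior is $\Sigma\cap\W$, its boundary faces are the sets $\Sigma\cap P_i$, and its outer normal is $\nu=Df/|Df|$. It need not meet every wall.

A \emph{truncated Wulff shape} is the closure of a set $(c+\rho\mathcal W)\cap\W$, oriented by the outer normal of $c+\rho K$. When $m=0$ it is a whole Wulff shape.

\subsection{The anisotropic shape operator}

The map $\mathrm{d}\nu^F=A_F\circ\mathrm{d}\nu$ is an endomorphism of $T\Sigma$. It is similar to the symmetric operator $A_F^{1/2}\,\mathrm{d}\nu\,A_F^{1/2}$, so it is diagonalizable with real eigenvalues $\kappa_i$. The numbers $\lambda_i$ in \eqref{lambda} are invariant under $G$.

Consider a variation with velocity $\varphi\nu$, where $\varphi$ has compact support in the interior of $\Sigma$, and put $w=y^{-n}$. The normal varies by $-\nabla\varphi$. Integration by parts gives
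\[
 \delta E=\int_\Sigma\bigl(w\operatorname{tr}(\mathrm{d}\nu^F)+\inner{Dw,\nu^F}\bigr)\varphi\dd A
 =n\int_\Sigma H_1^F\,\varphi\,y^{-n-1}\dd A .
\]
The hyperbolic volume varies by $\int_\Sigma\varphi\,y^{-n-1}\dd A$. Hence $H_1^F\equiv\text{const}$ is the Euler--Lagrange equation of $E$ at fixed volume.

On the Wulff shape $c+\rho\mathcal W$ we have $\nu^F=(x-c)/\rho$ and $\kappa_i=1/\rho$. Therefore
\begin{equation}\label{wulff}
 \lambda_1=\dots=\lambda_n=\frac{y}{\rho}-\frac{y-c_y}{\rho}=\frac{c_y}{\rho}.
\end{equation}

\begin{lemma}\label{shift}
For $k\in\R^{n+1}$, put $\bar F(\xi)=F(\xi)-\inner{k,\xi}$. Then $\bar F$ is elliptic and has the same Wulff shapes as $F$. It is positive if and only if $k\in\operatorname{int}K$. On any hypersurface,
\[
 \nu^{\bar F}=\nu^F-k,\qquad \bar\lambda_i=\lambda_i+k_y ,
\]
where the $\bar\lambda_i$ are the anisotropic principal curvatures for $\bar F$.
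\end{lemma}

\begin{proof}
The function $\bar F$ is the support function of $K-k$. Hence $\bar\Phi=\Phi-k$ and $A_{\bar F}=A_F$. The $\kappa_i$ are unchanged, and the last formula follows from \eqref{lambda}.
\end{proof}

\section{Minkowski type formulae}\label{sec:mink}

We compute with determinants of vector-valued forms, as in Hsiung's proof of the classical formulae \cite{Hs}. For $\R^{n+1}$-valued forms $\theta_1,\dots,\theta_{n+1}$ on $\Sigma$, set
\[
 [\theta_1,\dots,\theta_{n+1}]=\sum_{\pi}\operatorname{sgn}(\pi)\,
 \theta_1^{\pi(1)}\wedge\dots\wedge\theta_{n+1}^{\pi(n+1)} ,
\]
where the sum is over the permutations of $\{1,\dots,n+1\}$ and the upper indices denote components. Exchanging two adjacent entries of degrees $a$ and $b$ multiplies the bracket by $-(-1)^{ab}$. In particular the bracket is symmetric in its entries of degree one. From now on, $\theta^j$ inside a bracket stands for $j$ copies of $\theta$.

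\begin{lemma}\label{cramer}
For $\R^{n+1}$-valued functions $Z,N$ and $\R^{n+1}$-valued $1$-forms $\theta_1,\dots,\theta_n$,
\[
 Z_y\,[N,\theta_1,\dots,\theta_n]-N_y\,[Z,\theta_1,\dots,\theta_n]
 +\sum_{j=1}^n(\theta_j)_y\wedge[Z,N,\theta_1,\dots,\widehat{\theta_j},\dots,\theta_n]=0 .
\]
\end{lemma}

\begin{proof}
Any $n+2$ vectors $u_0,\dots,u_{n+1}$ in $\R^{n+1}$ satisfy
\[
 \sum_{l=0}^{n+1}(-1)^l(u_l)_y\det(u_0,\dots,\widehat{u_l},\dots,u_{n+1})=0 .
\]
Take $u_0=Z$, $u_1=N$ and $u_{j+1}=\theta_j(v_j)$, and antisymmetrize in the tangent vectors $v_1,\dots,v_n$. In the term $l=j+1$, moving $(\theta_j)_y$ to the front of the wedge product gives the sign $(-1)^{j-1}$, which cancels $(-1)^l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mink}]
Write $Z=x-q$ and $N=\nu^F$, and define the vector-valued $1$-forms
\[
 \alpha=\frac{\mathrm{d}x}{y},\qquad \beta=\mathrm{d}N-N_y\,\alpha .
\]
If $v_i$ is an eigenvector of $\mathrm{d}N$ with eigenvalue $\kappa_i$, then $\beta(v_i)=\lambda_i\alpha(v_i)$. Orient $\Sigma$ so that $\nu$ followed by a positive basis of $T\Sigma$ is a positive basis of $\R^{n+1}$. Evaluating on a basis of eigenvectors, we find for every vector field $V$ along $\Sigma$ that
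\begin{equation}\label{bracket}
 [V,\beta^j,\alpha^{n-j}]=n!\,H_j^F\inner{V,\nu}\,y^{-n}\dd A,\qquad 0\leq j\leq n .
\end{equation}
Direct differentiation gives
\begin{gather*}
 \mathrm{d}(y^{-1})=-y^{-1}\alpha_y,\qquad \mathrm{d}Z=y\alpha,\qquad \mathrm{d}N=\beta+N_y\alpha,\\
 \mathrm{d}\alpha=-\alpha_y\wedge\alpha,\qquad
 \mathrm{d}\beta=-(\mathrm{d}N_y-N_y\alpha_y)\wedge\alpha=-\beta_y\wedge\alpha .
\end{gather*}
Consider the $(n-1)$-form
\[
 \eta=y^{-1}[Z,N,\beta^{r-1},\alpha^{n-r}] .
\]
The Leibniz rule yields
\begin{align*}
 y\,\mathrm{d}\eta={}&-y\,[N,\beta^{r-1},\alpha^{n-r+1}]+[Z,\beta^r,\alpha^{n-r}]
 +N_y\,[Z,\beta^{r-1},\alpha^{n-r+1}]\\
 &-(r-1)\,\beta_y\wedge[Z,N,\beta^{r-2},\alpha^{n-r+1}]\\
 &-(n-r+1)\,\alpha_y\wedge[Z,N,\beta^{r-1},\alpha^{n-r}] ,
\end{align*}
where the term with coefficient $r-1$ is absent if $r=1$. Apply Lemma \ref{cramer} with $r-1$ of the $\theta_j$ equal to $\beta$ and the others equal to $\alpha$. It shows that the last three terms add up to $Z_y[N,\beta^{r-1},\alpha^{n-r+1}]$. Since $Z_y-y=-q_y$, we obtain
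\[
 y\,\mathrm{d}\eta=[Z,\beta^r,\alpha^{n-r}]-q_y\,[N,\beta^{r-1},\alpha^{n-r+1}] .
\]
By \eqref{bracket} and $\inner{N,\nu}=F(\nu)$, this says that
\[
 \mathrm{d}\eta=n!\,\bigl(H_r^F\inner{x-q,\nu}-q_yH_{r-1}^FF(\nu)\bigr)\,y^{-n-1}\dd A .
\]

On the face $\Sigma\cap P_i$, both $Z$ and $N$ take values in the $n$-dimensional space $n_i^\perp$. So do the restrictions of $\alpha$ and $\beta$ to that face. Hence $\eta$ restricts to zero on every face, and Stokes' theorem gives \eqref{eq:mink}.

Finally, $x-q$ is tangent to all the walls, and
\[
 \operatorname{div}\frac{x-q}{y^{n+1}}=\frac{n+1}{y^{n+1}}-\frac{(n+1)(y-q_y)}{y^{n+2}}=\frac{(n+1)q_y}{y^{n+2}} .
\]
The divergence theorem therefore gives
\[
 \int_\Sigma\frac{\inner{x-q,\nu}}{y^{n+1}}\dd A=(n+1)q_y\int_\Omega\frac{\mathrm{d}x}{y^{n+2}} .
\]
As $q_y>0$, \eqref{eq:minkconst} follows from \eqref{eq:mink}.
\end{proof}

\section{Heintze--Karcher type inequality}\label{sec:hk}

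Throughout this section $F>0$, and $\Sigma$ is admissible with free boundary. As in \cite{HLMG}, we touch $\Sigma$ with Wulff shapes. The next lemma shows that the contact never occurs on a wall. This step is due to \cite{JWXZ2} for one wall and to \cite{MMY} for two. Our proof uses Lagrange multipliers and applies to any number of walls.

\begin{lemma}\label{touch}
\textup{(i)} For every $p\in\Omega$, there are $x\in\Sigma\cap\W$ and $t>0$ such that $p=x-t\nu^F(x)$ and $\kappa_j(x)\leq1/t$ for all $j$.

\textup{(ii)} Suppose that $p\in\R^{n+1}$ satisfies $\inner{p-q,n_i}>0$ for all $i$. Then there are $x\in\Sigma\cap\W$ and $t>0$ such that $p=x-t\nu^F(x)$ and $\kappa_j(x)\geq1/t$ for all $j$.
\end{lemma}

\begin{proof}
For $\xi,\nu\in S^n$ and $a\geq0$, \eqref{support} gives
\begin{equation}\label{monotone}
 \inner{\Phi(\xi)-\Phi(\nu),\xi-a\nu}
 =\bigl(F(\xi)-\inner{\Phi(\nu),\xi}\bigr)+a\bigl(F(\nu)-\inner{\Phi(\xi),\nu}\bigr)\geq0 .
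\end{equation}

(i) Let $t>0$ be the minimum of $\gamma(\,\cdot-p)$ on $\Sigma$, attained at $x$, and write $x-p=t\Phi(\xi)$. The convex set $(p+t\operatorname{int}K)\cap\W$ contains $p$ and misses $\partial\Omega$, so it lies in $\Omega$. Hence $\gamma(\,\cdot-p)\geq t$ on the closure of $\W\setminus\Omega$.

Let $f$ be a local defining function as in Section \ref{sec:adm}. Then $x$ is a local minimum of $\gamma(\,\cdot-p)$ subject to $f\geq0$ and $\inner{\,\cdot-q,n_i}\leq0$ for $i\in I(x)$. The gradients of these constraints are linearly independent. By \eqref{gamma} and the multiplier rule,
\[
 \xi=a\nu-\sum_{i\in I(x)}b_in_i,\qquad a,b_i\geq0,
\]
where $\nu=\nu(x)$. For $i\in I(x)$ we have
\begin{equation}\label{signs}
 \inner{\Phi(\nu),n_i}=0,\qquad \inner{\Phi(\xi),n_i}=\frac{\inner{q-p,n_i}}{t}>0 .
\end{equation}
Now \eqref{monotone} reads $-\sum_ib_i\inner{\Phi(\xi),n_i}\geq0$. Thus all $b_i$ vanish, and $\xi=\nu$. The two relations in \eqref{signs} then contradict each other unless $I(x)$ is empty. So $x\in\W$ and $p=x-t\nu^F(x)$.

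At the interior point $x$, the body $p+tK$ touches $\Sigma$ from inside $\Omega$. The Euclidean shape operator of its boundary at $x$ is $t^{-1}A_F^{-1}$. Therefore $\mathrm{d}\nu\leq t^{-1}A_F^{-1}$ as quadratic forms, which means that $\kappa_j(x)\leq1/t$ for all $j$.

(ii) Let $t>0$ be the maximum of $\gamma(\,\cdot-p)$ on $\overline\Omega$, attained at $x$, and again write $x-p=t\Phi(\xi)$. This time $\inner{\Phi(\xi),n_i}<0$ for $i\in I(x)$.

Suppose that $x\notin\Sigma$. Then $\overline\Omega$ agrees with $\overline\W$ near $x$, so $\xi=\sum_{i\in I(x)}b_in_i$ with $b_i\geq0$. This gives $F(\xi)=\inner{\Phi(\xi),\xi}\leq0$, which is impossible.

Hence $x\in\Sigma$, and the multiplier rule gives $\xi=a\nu+\sum_{i\in I(x)}b_in_i$ with $a,b_i\geq0$. Inequality \eqref{monotone} becomes $\sum_ib_i\inner{\Phi(\xi),n_i}\geq0$. As in (i), it follows that all $b_i$ vanish, that $\xi=\nu$, and that $I(x)$ is empty. Now $p+tK$ contains $\Omega$ and touches $\Sigma$ at $x$, so $\mathrm{d}\nu\geq t^{-1}A_F^{-1}$ there.
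\end{proof}

\begin{proposition}\label{ellipticpoint}
There is a point of $\Sigma$ at which all the $\kappa_j$ and all the $\lambda_j$ are positive.
\end{proposition}

\begin{proof}
The $n_i$ are linearly independent and $q_y>0$. So there is a point $p$ near $q$ with $p_y>0$ and $\inner{p-q,n_i}>0$ for all $i$. At the point $x$ given by Lemma \ref{touch}(ii), we have $\kappa_j\geq1/t$ and
\[
 \lambda_j\geq\frac{y-t\inner{\nu^F,e}}{t}=\frac{p_y}{t}>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{hk}]
Write $N=\nu^F$. For $x\in\Sigma\cap\W$, let
\[
 T(x)=\{t>0\mid y-tN_y>0\ \text{ and }\ t\kappa_j\leq1\text{ for all }j\}.
\]
Consider the map $\zeta(x,t)=x-tN(x)$ on the set of pairs $(x,t)$ with $t\in T(x)$. The height of $\zeta(x,t)$ is $y-tN_y$. Since $\Omega\subset\Hy^{n+1}$, Lemma \ref{touch}(i) shows that the image of $\zeta$ contains $\Omega$. The Jacobian of $\zeta$ is $F(\nu)\prod_j(1-t\kappa_j)$. By the area formula,
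\begin{equation}\label{area}
 \int_\Omega\frac{\mathrm{d}x}{y^{n+2}}
 \leq\int_\Sigma F(\nu)\int_{T(x)}\frac{\prod_j(1-t\kappa_j)}{(y-tN_y)^{n+2}}\dd t\dd A .
\end{equation}

Fix $x$, and substitute
\[
 s=\frac{t}{y-tN_y}.
\]
Using $\lambda_j=y\kappa_j-N_y$, we get
\[
 \mathrm{d}s=\frac{y\dd t}{(y-tN_y)^2},\qquad
 1-s\lambda_j=\frac{y\,(1-t\kappa_j)}{y-tN_y}.
\]
Consequently
\[
 \frac{\prod_j(1-t\kappa_j)}{(y-tN_y)^{n+2}}\dd t=\frac{1}{y^{n+1}}\prod_{j=1}^n(1-s\lambda_j)\dd s .
\]
Put $\Lambda=\max_j\lambda_j$, so that $\Lambda\geq H_1^F>0$. The substitution maps $T(x)$ injectively into $(0,1/\Lambda]$. On that interval all the factors $1-s\lambda_j$ are nonnegative, and the arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
 \int_0^{1/\Lambda}\prod_{j=1}^n(1-s\lambda_j)\dd s
 \leq\int_0^{1/\Lambda}(1-sH_1^F)^n\dd s
 \leq\frac1{(n+1)H_1^F}.
\end{equation}
Inserting this in \eqref{area} proves \eqref{eq:hk}.

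Suppose that equality holds. The last inequality in \eqref{amgm} is strict wherever $\Lambda>H_1^F$. Since $F>0$, continuity gives $\lambda_1=\dots=\lambda_n$ on all of $\Sigma$. Hence $\mathrm{d}N=\kappa\dd x$ for a smooth function $\kappa$. Differentiating, we find $\mathrm{d}\kappa\wedge\mathrm{d}x=0$. As $n\geq2$ and $\Sigma$ is connected, $\kappa$ is constant. It is positive by Proposition \ref{ellipticpoint}. With $\rho=1/\kappa$, the vector $c=x-\rho N$ is constant. So $\Sigma$ lies on $c+\rho\mathcal W$ and has the same outer normal.

It remains to see that $\Sigma$ is the whole truncated shape. Let $I$ be the set of indices of the walls that $\Sigma$ meets. The free boundary condition gives $c\in P_i$ for $i\in I$. The set
\[
 S=\{x\in c+\rho\mathcal W\mid\inner{x-q,n_i}<0\text{ for }i\in I\}
\]
is therefore the intersection of $c+\rho\mathcal W$ with an open convex cone whose vertex $c$ is interior to $c+\rho K$. In particular $S$ is connected. The set $\Sigma\cap\W=\Sigma\cap S$ is closed in $S$. It is also open in $S$, because it is an $n$-manifold without boundary. Hence $\Sigma\cap\W=S$, and this forces $S=(c+\rho\mathcal W)\cap\W$. Thus $\Sigma$ is a truncated Wulff shape.

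Conversely, $H_1^F$ is constant on a truncated Wulff shape by \eqref{wulff}. Then \eqref{eq:minkconst} with $r=1$ is the equality in \eqref{eq:hk}.
\end{proof}

\section{Alexandrov type theorem}\label{sec:alex}

We use the following consequence of G\aa rding's inequalities \cite{Ga}; see \cite{MR}. Let $\Gamma_r$ be the connected component of $\{\sigma_r>0\}\subset\R^n$ that contains the positive orthant. On $\Gamma_r$, the normalized elementary symmetric functions satisfy
\begin{equation}\label{garding}
 H_1\geq H_r^{1/r},\qquad H_{r-1}\geq H_r^{(r-1)/r}.
\end{equation}
We begin with the free boundary case.

\begin{proposition}\label{free}
Assume that $F>0$, and let $\Sigma$ be an admissible hypersurface with free boundary. If $H_r^F$ is constant for some $r\in\{1,\dots,n\}$, then $\Sigma$ is a truncated Wulff shape.
\end{proposition}

\begin{proof}
By Proposition \ref{ellipticpoint}, the constant $H_r^F$ is positive, and $(\lambda_1,\dots,\lambda_n)$ lies in $\Gamma_r$ at one point. Since $\Sigma$ is connected, it lies in $\Gamma_r$ everywhere. Then \eqref{garding} gives $H_1^F>0$ and
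\[
 H_{r-1}^F\geq(H_r^F)^{(r-1)/r}\geq\frac{H_r^F}{H_1^F}.
\]
Combining this with \eqref{eq:minkconst}, we obtain
\[
 (n+1)H_r^F\int_\Omega\frac{\mathrm{d}x}{y^{n+2}}
 =\int_\Sigma\frac{H_{r-1}^FF(\nu)}{y^{n+1}}\dd A
 \geq H_r^F\int_\Sigma\frac{F(\nu)}{H_1^F}\,\frac{\mathrm{d}A}{y^{n+1}} .
\]
This is the reverse of \eqref{eq:hk}. So equality holds in Theorem \ref{hk}, and $\Sigma$ is a truncated Wulff shape.
\end{proof}

\begin{proof}[Proof of Theorem \ref{capillary}]
Let $\bar F=F-\inner{k,\cdot\,}$. By \eqref{k} and Lemma \ref{shift}, $\bar F$ is positive and elliptic, and
\[
 \inner{\nu^{\bar F},n_i}=\omega_i-\inner{k,n_i}=0\quad\text{on }\Sigma\cap P_i .
\]
So $\Sigma$ has free boundary with respect to $\bar F$. In case (i), $H_1^{\bar F}=H_1^F+k_y$ is constant. In case (ii), $\bar\lambda_j=\lambda_j$ for all $j$, so $H_r^{\bar F}=H_r^F$ is constant. In both cases Proposition \ref{free} applies to $\bar F$, which has the same Wulff shapes as $F$.
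\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Take $m=0$ and let $\Omega$ be the compact region's interior bounded by $\Sigma$. Part (i) is Theorem \ref{capillary}(i) with any $k\in\operatorname{int}K$. Part (ii) is Theorem \ref{capillary}(ii) with $k=0$.

The lowest point of $c+\rho\mathcal W$ has height $c_y-\rho F(-e)$. So this Wulff shape lies in $\Hy^{n+1}$ if and only if $c_y/\rho>F(-e)$. By \eqref{wulff}, its anisotropic mean curvature is $h=c_y/\rho$. A dilation followed by a horizontal translation carries it to $he+\mathcal W$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wedge}]
The edge of the wedge is totally geodesic of dimension $n-1\geq1$. After an isometry, one of its ideal points is $\infty$. The walls are then vertical Euclidean hyperplanes through a point $q\in\Hy^{n+1}$. Their outer normals $n_1,n_2$ are horizontal, and $\inner{n_1,n_2}=-\cos\alpha$.

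Take $F\equiv1$, so that $K$ is the unit ball. Angles are the same in the hyperbolic and the Euclidean metric, so $\Sigma$ is $\omega$-capillary with $\omega_i=-\cos\theta_i$. The vector $k\in\operatorname{span}\{n_1,n_2\}$ with $\inner{k,n_i}=\omega_i$ satisfies $k_y=0$ and
\[
 |k|^2=\frac{\cos^2\theta_1+\cos^2\theta_2+2\cos\theta_1\cos\theta_2\cos\alpha}{\sin^2\alpha}<1 .
\]
By Theorem \ref{capillary}(ii), $\Sigma$ lies on a Euclidean sphere. It is therefore totally umbilical in $\Hy^{n+1}$.
\end{proof}

\end{document}
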